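\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.3cm,vmargin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\zz}{\mathbb Z}
\newcommand{\dland}{\mathcal D(\Lambda_{n,d})}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
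\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Tr}{Tr}

\title{Green rings of tame tensor categories with the stable Chevalley property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erdmann, Green, Snashall and Taillefer computed the stable Green ring of the Drinfeld doubles of the generalised Taft algebras. We compute the whole Green ring, projective summands included, of any finite tensor category of infinite representation type in characteristic zero such that products of simple objects are semisimple up to projectives and the projective cover of the unit has Loewy length three. The last condition is automatic for tame braided categories. The fusion rules are expressed through a fusion category and a finite subgroup of $GL_2$. They apply to the double of every finite-dimensional pointed Hopf algebra of rank one.
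\end{abstract}

\maketitle

\section*{Introduction}

The Green ring of a Hopf algebra records how tensor products of indecomposable modules decompose. Beyond finite representation type, a complete answer can be expected only for tame algebras, and it is known for few of them. Erdmann, Green, Snashall and Taillefer \cite{EGST1,EGST2} obtained it, modulo projective modules, for the Drinfeld doubles $\dland$ of the duals of the generalised Taft algebras. Their result is \cite[Table 1]{EGST2}, from which they also classify the endotrivial and the algebraic modules.

For $n=d$, the projective summands were found by Chen, Mohammed and Sun \cite{CMS}, and the ring is described in \cite{SMLC}. Kondo and Saito \cite{KS} treated the restricted quantum group of $\mathfrak{sl}_2$ at a root of unity of even order, whose module category is in general not braided. Other tame examples are due to Li and Hu \cite{LH} and to Vay \cite{Vay}. Each of these papers starts from a presentation of a particular algebra, yet the resulting formulas are very much alike.

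We prove that such formulas are forced by simple conditions. Call a finite tensor category $\cC$ \emph{stably Chevalley} if the tensor product of any two simple objects is the direct sum of a semisimple object and a projective object. Our hypothesis is the following.
\begin{itemize}
\item[(H)] $\cC$ is stably Chevalley, it has infinite representation type, and the projective cover of the unit object has Loewy length three.
\end{itemize}
No braiding, pivotal structure or fibre functor is required. Under (H) we attach to $\cC$ a fusion category $\cF$ and a finite group $\Gamma\subset GL_2$. The main result, Theorem \ref{thm:main}, lists the indecomposable objects in terms of these data and decomposes all their tensor products. The projective summands are given by a closed formula in terms of those occurring in products of simple objects.

Every tame braided stably Chevalley category satisfies (H), by Proposition \ref{prop:braided}. The algebras $\dland$ give a cyclic group $\Gamma\subset SL_2$; for them we recover \cite[Table 1]{EGST2} and complete it with the projective summands. However, every finite subgroup of $GL_2$ containing $-1$ occurs. Thus the theorem also covers blocks of types $\widetilde D$ and $\widetilde E$, which have no description by strings and bands. It applies as well to the doubles of all pointed Hopf algebras of rank one (for these algebras see \cite{KR,SL}), whether or not the group of group-like elements is abelian. We do not know whether the stable Chevalley property can be omitted from (H).

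The method is to compare $\cC$ with the modules over an exterior algebra in $\cF$. Passing to an associated graded object in this way is the idea of the lifting method \cite{AS}. Here the radical filtration is compatible with tensor products only up to projectives, and the main point is to show that the comparison loses nothing. Our use of Clifford theory is close to Kirchhoff's for domestic group schemes \cite{Ki}, and the exact sequence in Lemma \ref{lem:basic} is taken from the proof of \cite[Proposition 3.3]{EGST2}.

Section \ref{sec:data} constructs $\cF$ and $\Gamma$, and Section \ref{sec:param} classifies the indecomposable objects. The comparison is proved in Section \ref{sec:reduction}, and the calculation over the exterior algebra is made in Section \ref{sec:periodic}. Section \ref{sec:green} assembles the Green ring. Section \ref{sec:appl} treats Drinfeld doubles and classifies endotrivial and algebraic objects.

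The field $k$ is algebraically closed, and has characteristic zero except in Remark \ref{rmk:p}. Tame means neither of finite type nor wild. We write $Z=\core(Z)\oplus\pr(Z)$, where $\pr(Z)$ is a maximal projective summand, and $Z\simeq Z'$ if the cores are isomorphic. The projective cover of $Z$ is $P(Z)$. We use the following standard facts, see \cite[Chapters 3, 6, 8 and 9]{EGNO}.
\begin{itemize}
\item[(F1)] In a finite tensor category, projective objects are injective and form a tensor ideal, and $\soc P(\one)$ is invertible.
\item[(F2)] The centre $\cZ(\cF)$ of a fusion category is a braided fusion category. In a braided fusion category, double braidings and ribbon twists have finite order (Vafa's theorem, see \cite{Et}).
\item[(F3)] A symmetric fusion category is equivalent to some $\Rep(\Gamma,z)$: the representations of a finite group, viewed as super vector spaces with parity given by a central element $z$ with $z^2=1$ \cite{De}.
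\item[(F4)] A fusion category generated by an object of integer Frobenius--Perron dimension is integral, and so has a spherical structure for which $\dim=\FP$.
\end{itemize}

\section{The fusion category and the finite group attached to $\cC$}\label{sec:data}

Let $\cC$ be a stably Chevalley finite tensor category that is not semisimple. Let $\cF$ be the full subcategory of its stable category formed by the objects with semisimple core. It is closed under tensor products and duals, so it is a fusion category. Its simple objects are the non-projective simple objects of $\cC$. We identify objects of $\cF$ with their cores and write their products by juxtaposition, so that $XY=\core(X\ot Y)$. All Frobenius--Perron dimensions are taken in $\cF$.

\subsection{Extensions between semisimple objects}

Put $P=P(\one)$, $V=\rad P/\rad^2P$ and $\nu=\FP V$. Let $e\in\Ext^1(\one,V)$ be the class of $P/\rad^2P$.

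\begin{lemma}\label{lem:ext}
For $X,Y\in\cF$, the map $f\mapsto f_*(e\ot X)$ is an isomorphism $\Hom_\cF(VX,Y)\to\Ext^1_\cC(X,Y)$. So is the map $f\mapsto f_*(X\ot e)$ on $\Hom_\cF(XV,Y)$.
\end{lemma}

\begin{proof}
For $X=\one$ this says that $\Ext^1(\one,Y)=\Hom(\rad P,Y)$ for semisimple $Y$. The general case follows from the adjunctions $\Hom_\cF(V,YX^*)\cong\Hom_\cF(VX,Y)$ and $\Ext^1(\one,Y\ot X^*)\cong\Ext^1(X,Y)$, both of which are given by tensoring with $X$ and evaluating. The second statement is symmetric.
\end{proof}

Hence there are unique isomorphisms $c_X\colon VX\to XV$ with $(c_X)_*(e\ot X)=X\ot e$. By uniqueness they are natural in $X$ and satisfy $c_{XY}=(1\ot c_Y)(c_X\ot1)$. Thus $V$ is an object of $\cZ(\cF)$. We put $c=c_V$.

For simple objects $S,T$ of $\cF$ we have $\dim\Ext^1(S,T)=[VS:T]$. Their Frobenius--Perron dimensions therefore give a positive eigenvector, of eigenvalue $\nu$, for the graph underlying the separated quiver. Its components are Dynkin if $\nu<2$ and wild if $\nu>2$. By the theory of radical square zero algebras \cite[X.2]{ARS}, in the first case there are finitely many indecomposable objects of Loewy length at most two, and in the second case $\cC$ is wild.

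\subsection{Filtered objects}

A finite filtration $Z=Z^0\supset Z^1\supset\cdots$ in $\cC$ is \emph{admissible} if its layers $Z_i=Z^i/Z^{i+1}$ lie in $\cF$. By Lemma \ref{lem:ext}, the extensions $Z^i/Z^{i+2}$ define maps $f\colon VZ_i\to Z_{i+1}$. These make $\gr Z=\bigoplus Z_i$ a graded module in $\cF$ over the tensor algebra of $V$.

\begin{lemma}\label{lem:gr}
Let $Z$ and $Z'$ be admissibly filtered.
\begin{enumerate}
\item[(a)] $Z\cong Z^\circ\oplus\bigoplus_i\pr(Z_i)$, where $Z^\circ$ has a filtration with layers $\core(Z_i)$ and $\gr Z^\circ\cong\gr Z$.
\item[(b)] The product filtration on $Z\ot Z'$ is admissible, and $\gr(Z\ot Z')=\gr Z\ot\gr Z'$, where $V$ acts on $Z_iZ'_j$ by $f\ot1+(1\ot f')(c_{Z_i}\ot1)$.
\item[(c)] If $V^n$ acts non-trivially on $\gr Z$, then $\rad^nZ\neq0$. For the radical filtration, $\gr P$ is generated in degree $0$.
\item[(d)] No object of $\cC$ has greater Loewy length than $P$.
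\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Q=\pr(Z_i)$. By projectivity the inclusion $Q\to Z_i$ lifts to $s\colon Q\to Z^i$. By injectivity the projection $Z_i\to Q$ extends to a map $r\colon Z\to Q$ vanishing on $Z^{i+1}$. Then $Z=s(Q)\oplus\ker r$ as a filtered object, with $Q$ in degree $i$. Repeat for each $i$.

(b) The layers are $\bigoplus_{i+j=n}Z_i\ot Z'_j$. The part of the extension between consecutive layers that lies over $Z_i\ot Z'_j$ is induced from
\[(Z^i/Z^{i+2}\ot Z'^j/Z'^{j+2})/(Z_{i+1}\ot Z'_{j+1}).\]
Its class has components $[Z^i/Z^{i+2}]\ot Z'_j$ and $Z_i\ot[Z'^j/Z'^{j+2}]$. They correspond to the two stated maps.

(c) By (a) we may assume that the layers are semisimple. Over the basic algebra of $\cC$, the space of arrows from $S$ to $T$ is $\Ext^1(S,T)^*=\Hom_\cF(T,VS)$, and $f$ is the action of the arrows on the associated graded module. So $V^n$ describes the action of the paths of length $n$, and both claims follow.

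(d) Apply (a) to $Z=P\ot S$, filtered by the $\rad^iP\ot S$, where $S$ is simple and not projective. Then $Z^\circ$ is projective, maps onto $S$, and has Loewy length at most that of $P$. It has $P(S)$ as a summand.
\end{proof}

We first show that the condition on the Loewy length is automatic in the braided case.

\begin{prop}\label{prop:braided}
A tame braided stably Chevalley finite tensor category satisfies \textup{(H)}.
\end{prop}

\begin{proof}
Tameness gives $\nu\leq2$. By naturality, the braiding and the reverse braiding both have the property that defines $c_X$, so both equal $c_X$. Thus $V$ generates a symmetric fusion subcategory of $\cF$, and by (F3) we may view $V$ as a super representation of dimension $\nu$. Give its tensor algebra the coproduct for which $V$ is primitive.

We claim that an even subrepresentation $E\subset V^m$ consisting of primitive elements acts as zero on every $\gr Z$. Suppose that $EZ_i\to Z_{i+m}$ is non-zero. Put $Y=Z^i\ot Z_i^*$, with layers $Y_j=Z_{i+j}\ot Z_i^*$. Acting on the coevaluation $\one\to Y_0$ gives a non-zero map $\varphi\colon E\to Y_m$. Now let $E^n$ act on $\one\subset Y_0^n\subset\gr(Y^{\ot n})$. By Lemma \ref{lem:gr}(b), the component $E^n\to Y_m^n$ is $\varphi^{\ot n}\circ\sum_{w\in\mathfrak S_n}w$. Its image is the $n$-th symmetric power of the non-zero even representation $\varphi(E)$. Hence $\rad^{mn}(Y^{\ot n})\neq0$ for all $n$, contrary to Lemma \ref{lem:gr}(d).

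Applied to the even part of $V$ and to $\gr P$, the claim shows that $V$ is odd. Applied to $\ker(1+c)\subset V^2$, it shows that $\gr P$ is a quotient of an exterior algebra on $\nu\leq2$ generators. So $\rad^3P=0$. If $\rad^2P=0$, then $\cC$ is the module category of a self-injective algebra with radical square zero, which has finite type.
\end{proof}

\subsection{The group $\Gamma$}

From here to the end of Section \ref{sec:green} we assume (H). By Lemma \ref{lem:gr}(d) we have $\rad^3=0$ on $\cC$. By self-injectivity, non-projective indecomposable objects have Loewy length at most two, so $\nu\geq2$. The object $\delta=\rad^2P=\soc P$ is invertible. Let $\mu\colon V^2\to\delta$ be the structure map of $\gr P$; it is an epimorphism.

\begin{lemma}\label{lem:yoneda}
For $X,Y\in\cF$, the Yoneda product
\[\Hom_\cF(V^2X,Y)=\bigoplus_{T\ \mathrm{simple}}\Ext^1(T,Y)\ot\Ext^1(X,T)\longrightarrow\Ext^2(X,Y)\]
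has as kernel the maps that factor through $\mu\ot 1_X$. Moreover, $1+c$ factors through $\mu$.
\end{lemma}

\begin{proof}
The left hand side is $\Ext^1(V\ot X,Y)$, and the map is multiplication by $e\ot X$. Since $P\ot X$ is projective, $\Ext^2(X,Y)=\Ext^1(\rad P\ot X,Y)$, and the map becomes pullback along $\rad P\ot X\to V\ot X$. Its kernel consists of the pushouts of
\[0\to\delta\ot X\to\rad P\ot X\to V\ot X\to0,\]
and this extension corresponds to $\mu\ot1_X$.

The sign rule for two classes of degree one gives $(V\ot e)\circ e=-(e\ot V)\circ e$. Therefore $(1+c)_*((e\ot V)\circ e)=0$, and we apply the first part with $X=\one$ and $Y=V^2$.
\end{proof}

\begin{prop}\label{prop:group}
There is a two-dimensional vector space $W$ and a finite group $\Gamma\subset GL(W)$ containing $-1$ such that the fusion subcategory of $\cZ(\cF)$ generated by $V$ is braided equivalent to $\Rep(\Gamma,-1)$, with $V$ corresponding to $W$. The resulting functor $\Phi\colon\Rep(\Gamma,-1)\to\cF$ has the following properties.
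\begin{enumerate}
\item[(a)] $\ker\mu=\Phi(S^2W)$.
\item[(b)] $\Hom_\cF(\Phi U,\Phi U')=0$ if $U$ and $U'$ have opposite parities.
\end{enumerate}
\end{prop}

\begin{proof}
We work in $\cZ(\cF)$. By Lemma \ref{lem:yoneda}, the image $I$ of $1+c$ is zero or invertible. Let $q$ be the scalar by which $c$ acts on $I$, with $q=-1$ if $I=0$. Then $(c-q)(c+1)=0$, and $q$ is a root of unity by (F2).

\emph{Step 1: $\nu=2$.} Let $c_i$ denote $c$ acting in positions $i,i+1$. Put $A_n=\bigcap_{i<n}\ker(1+c_i)\subset V^n$ and $a_n=\FP A_n$. As $A_{n+1}$ is the kernel of $1+c_n\colon A_nV\to A_{n-1}I$, we have $a_{n+1}\geq\nu a_n-a_{n-1}$. If $\nu>2$, induction gives $a_{n+1}\geq(\nu-1)a_n$, so that $a_n$ grows exponentially.

The double braiding on $A_nV$ is the restriction of the Jucys--Murphy element $J=c_n\cdots c_1c_1\cdots c_n$ of the Hecke algebra $H_{n+1}$. We claim that
\begin{equation}\label{eq:JM}
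(J-1)(J-q^{n+1})=0\quad\text{on }A_nV.
\end{equation}
It suffices to show that this element kills the generator of the module induced from the sign representation of $H_n$. That module is free over $\zz[q^{\pm1}]$, so we may take $q$ generic. The generator is then a combination of the seminormal vectors of the two standard tableaux whose first column begins with $1,\dots,n$. On them $J$ acts by $q^{n+\kappa}$, where $\kappa\in\{-n,1\}$ is the content of the box containing $n+1$ \cite[Chapter 3]{Ma}. This proves \eqref{eq:JM}.

Choose $n\geq1$ with $q^{n+1}=1$. On $A_nV$, the operator $J$ is unipotent and of finite order, so it is the identity. Thus $A_n$ centralises $V$, and hence centralises itself. By (F3) we may regard $A_n$ as a super vector space. The adjacent transpositions of $(A_n)^j$ act on the subobject $A_{nj}$ by $(-1)^n$. So $A_{nj}$ lies in the $j$-th super symmetric or exterior power of $A_n$, and $a_{nj}$ is bounded by a polynomial in $j$. Therefore $\nu=2$.

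\emph{Step 2: $q=1$.} By (F4), the subcategory generated by $V$ has a ribbon structure with $\dim=\FP$. Let $\theta$ be its twist. Then
\[q-3=\Tr(1+c)-4=\Tr(c)=\Tr(\theta_V).\]
By (F2), the right hand side is a sum of two roots of unity. Viewed as complex numbers, these satisfy $|q-3|\leq2$, which forces $q=1$.

Thus $c^2=1$ and $I\neq0$. By (F3), $V$ generates some $\Rep(\Gamma,z)$ and corresponds to a faithful representation $W$ of dimension two. The $1$-eigenspace $I$ of $c$ has dimension one, so $W$ is purely odd, that is, $z=-1$. Also $\ker\mu=\ker(1+c)=\Phi(S^2W)$, which is (a).

\emph{Step 3: parity.} For (b) it is enough, by duality, to show that any $f\colon\one\to\Phi U$ is zero when $U$ is odd. The half-braiding of $\Phi U$ is natural with respect to $f$, so the braiding fixes $f\ot f$. Hence $f^{\ot n}$ factors through $\Phi(\bigwedge^nU)$, which is zero for $n>\dim U$. So $f=0$.
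\end{proof}

\section{Parametrisation of the indecomposable objects}\label{sec:param}

\subsection{The exterior algebra}

The exterior algebra $\bigwedge W$, with $W$ primitive, is a Hopf algebra in $\Rep(\Gamma,-1)\subset\cZ(\cF)$. Put $\Lambda=\Phi(\bigwedge W)=\one\oplus V\oplus\delta$. The left $\Lambda$-modules in $\cF$ form a finite tensor category $\cN$, whose tensor product is given by the formula in Lemma \ref{lem:gr}(b). Its semisimple objects are the $X\in\cF$ with $V$ acting as zero, and $\Lambda X$ is the projective cover of $X$.

\begin{prop}\label{prop:theta}
There is a $k$-linear equivalence $\Theta$ from $\cN$ to the sum of the non-semisimple blocks of $\cC$, which is the identity on semisimple objects and on the spaces $\Ext^1(X,Y)=\Hom_\cF(VX,Y)$.
\end{prop}

\begin{proof}
The two basic algebras have the same quiver and have radical cube zero. For such an algebra, the space of relations of length two is the annihilator of the kernel of the Yoneda product $\Ext^1\ot\Ext^1\to\Ext^2$. By Lemma \ref{lem:yoneda}, the relations from $S$ to $T$ in $\cC$ are thus $\Hom_\cF(T,(\ker\mu)S)$. By Proposition \ref{prop:group}(a), these are also the relations of $\cN$.
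\end{proof}

The functor $\Theta$ is not monoidal in general. A \emph{Kronecker module} is a graded $\Lambda$-module $M=M_0\oplus M_1$, that is, a map $VM_0\to M_1$. Taking top and radical identifies the non-projective indecomposable $\Lambda$-modules with the indecomposable Kronecker modules such that $M_0\neq0$ \cite[X.2]{ARS}.

\subsection{The periodic objects}

Let $x\in\mathbb P(W)$ be a line and $\Gamma_x$ its stabiliser. Choose a basis $w_1,w_2$ of $W$, with $w_1\in x$, in which $\Gamma_x$ is diagonal. Let $\mathbb T\supset\Gamma_x$ be the diagonal torus. Let $\alpha=\alpha_x$ and $\beta=\beta_x$ be the weights of $w_1$ and $w_2$, and put $\tau=\tau_x=\beta\alpha^{-1}$. For $\ell\geq1$, let $K_x(\ell)$ be the $\mathbb T$-equivariant $\bigwedge W$-module with basis $u_j,v_j$ for $0\leq j<\ell$, of weights $\tau^j$ and $\beta\tau^j$, where
\[w_2u_j=v_j,\qquad w_1u_j=v_{j-1}\quad(v_{-1}=0),\qquad Wv_j=0.\]
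By Kronecker's theorem, the indecomposable Kronecker modules in vector spaces are the $K_x(\ell)$ and the $\Omega^nk$ for $n\in\zz$, with $k$ occurring in each of the two degrees. The modules $\Omega^nk$ are $GL(W)$-equivariant.

Write $\Ind$ for induction from $\Gamma_x$ to $\Gamma$, and put $R_x=\Phi(\Ind k)$, the algebra of functions on the orbit of $x$. As $-1\in\Gamma_x$, this is a commutative separable algebra in $\cZ(\cF)$. The $R_x$-modules in $\cF$ therefore form a finite semisimple monoidal category $\cF_x$, with product $ab=a\ot_{R_x}b$. Its unit need not be simple. We write $|a|\in\cF$ for the object underlying $a$, and $S_x=R_xS$ for the free module on $S\in\cF$. A character $\lambda$ of $\Gamma_x$ gives an invertible central object $\Phi(\Ind\lambda)$ of $\cF_x$, which we also call $\lambda$.

\begin{dfn}
For a $\Gamma_x$-equivariant $\bigwedge W$-module $K$ and $a\in\cF_x$, put
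\[K*a=\Phi(\Ind K)\ot_{R_x}a\in\cN,\qquad M_x(a,\ell)=\Theta(K_x(\ell)*a)\in\cC.\]
\end{dfn}

The top of $M_x(a,\ell)$ is $\bigoplus_{j=0}^{\ell-1}|\tau^ja|$, and its radical is $\bigoplus_{j=0}^{\ell-1}|\beta\tau^ja|$. We have $(K\ot\lambda)*a\cong K*(\lambda a)$. By separability, $K*a$ is naturally a summand of $\Phi(\Ind K)\ot|a|$. In particular, $-*a$ is exact and preserves projectives. We fix a set $\mathbb X$ of representatives for the $\Gamma$-orbits on $\mathbb P(W)$.

\begin{prop}\label{prop:list}
The non-projective indecomposable objects of $\cC$ are, without repetition,
\begin{enumerate}
\item[(a)] the $\Omega^nS=\Theta(\Phi(\Omega^nk)\ot S)$, for $n\in\zz$ and $S$ simple in $\cF$;
\item[(b)] the $M_x(a,\ell)$, for $x\in\mathbb X$, $\ell\geq1$ and $a$ simple in $\cF_x$.
\end{enumerate}
\end{prop}

\begin{proof}
The category $\Rep\Gamma$ acts on $\cF$ through $\Phi$. By de-equivariantisation \cite[Section 4]{DGNO}, there is a semisimple category $\mathcal A$ with an action of $\Gamma$ such that $\cF=\mathcal A^\Gamma$ as a module category and $\cF_x=\mathcal A^{\Gamma_x}$. Let $\cK$ be the category of maps $W\ot X\to Y$ with $X,Y\in\mathcal A$. The Kronecker modules in $\cF$ are the objects of $\cK^\Gamma$. The indecomposable objects of $\cK$ are the $K\ot s$, with $K$ in Kronecker's list and $s$ simple in $\mathcal A$.

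Let $\overline\cK$ be the quotient of $\cK$ by its radical. It is a direct sum of copies of $\mathcal A$, one for each $K$. The group $\Gamma$ fixes the $\Omega^nk$ and permutes the $K_x(\ell)$ through its action on $x$. Each $K$ is equivariant for its stabiliser. Hence $\overline\cK{}^\Gamma$ is semisimple, and its simple objects are precisely the images of the $\Phi(\Omega^nk)\ot S$ and of the induced objects $K_x(\ell)*a$.

The functor $\cK^\Gamma\to\overline\cK{}^\Gamma$ is full, by averaging over $\Gamma$, and it reflects isomorphisms. So every Kronecker module is a direct sum of the listed ones, with unique multiplicities. Now discard the simple modules in degree $1$ and apply $\Theta$.
\end{proof}

\section{Reduction of tensor products to the exterior algebra}\label{sec:reduction}

In this section we measure how far $\Theta$ is from preserving tensor products. For a Kronecker module $M$, let $\overline M$ be the semisimple object $M_0\oplus M_1$ of $\cC$.

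\begin{theo}\label{thm:compare}
For all Kronecker modules $M$ and $N$,
\[\Theta M\ot\Theta N\cong\Theta(M\ot N)\oplus\pr(\overline M\ot\overline N).\]
\end{theo}

\begin{proof}
The object $\Theta M$ has a filtration with $\gr\Theta M=M$, and likewise for $N$. By Lemma \ref{lem:gr}(a),(b) and Proposition \ref{prop:theta},
\[\Theta M\ot\Theta N\cong\Theta Z\oplus\pr(\overline M\ot\overline N),\]
where $Z$ is a filtered $\Lambda$-module with $\gr Z=M\ot N$. By the Krull--Schmidt theorem, the isomorphism class of $Z$ is additive in $M$ and in $N$. Call the pair $(M,N)$ \emph{good} if $Z\cong M\ot N$. We must show that all pairs are good.

Split the filtration of $Z$ in $\cF$. The action of $V$ on $Z=Z_0\oplus Z_1\oplus Z_2$ is then its action on $M\ot N$ plus a map
\[h\colon VM_0N_0=VZ_0\longrightarrow Z_2=M_1N_1.\]
The action of $V^2$ does not involve $h$. This has two consequences. First, replacing $h$ by $sh$ gives a $\Lambda$-module $Z(s)$ for each $s\in k$, with $Z(1)=Z$ and $Z(0)=M\ot N$. Second, $\rad^2Z\cong\rad^2(M\ot N)$. The projective part of a $\Lambda$-module is the injective hull of its $\rad^2$, so
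\begin{equation}\label{eq:good}
(M,N)\text{ is good if and only if }\Theta M\ot\Theta N\simeq\Theta(M\ot N).
\end{equation}

\emph{Step 1: summands of good pairs are good.} Let $s\neq0$. Rescaling the $Z_i$ shows that $Z(s)$ is isomorphic to the twist of $Z$ by the automorphism of $\Lambda$ that acts on $V$ as $s^{-1}$. Every $\Lambda$-module is the sum of a projective module and a Kronecker module. It therefore admits a grading and is isomorphic to all such twists. So $Z(s)\cong Z$ for $s\neq0$, and upper semicontinuity gives
\begin{equation}\label{eq:ineq}
\dim\Hom(L,Z)\leq\dim\Hom(L,M\ot N)\qquad\text{for all }L\in\cN.
\end{equation}
By a theorem of Auslander (see \cite{Bo}), a module $Z$ is determined up to isomorphism by the numbers $\dim\Hom(L,Z)$. Hence $(M,N)$ is good exactly when \eqref{eq:ineq} is always an equality. Both sides are additive in $M$ and $N$, so equality for a pair forces equality for any pair of summands.

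\emph{Step 2: two kinds of good pairs.} If $M_1=0$ or $N_1=0$, then $h=0$ and the pair is good. Since projectives form an ideal in both $\cC$ and $\cN$, it follows that
\begin{equation}\label{eq:simple}
S\ot\Theta L\ot T\simeq\Theta(S\ot L\ot T)\qquad(S,T\in\cF,\ L\in\cN).
\end{equation}
Call a $\Gamma$-equivariant Kronecker module $K$ in vector spaces \emph{pure} if $-1$ acts by a scalar on $K_0$ and by the opposite scalar on $K_1$. If $K$ and $K'$ are pure, then $W\ot K_0\ot K'_0$ and $K_1\ot K'_1$ have opposite parities. By Proposition \ref{prop:group}(b) we again have $h=0$, so $(\Phi K,\Phi K')$ is good.

\emph{Step 3: the general case.} By \eqref{eq:good}, \eqref{eq:simple} and associativity, the pair $(S\ot\Phi K,\Phi K'\ot T)$ is good for all $S,T\in\cF$ and all pure $K,K'$. The modules $\Omega^nk$ and $\Ind K_x(\ell)$ are pure. By the proof of Proposition \ref{prop:list}, every indecomposable Kronecker module is therefore a summand of some $\Phi K\ot S$ with $K$ pure. The half-braiding identifies this module with $S\ot\Phi K$. By Step 1 all pairs of indecomposable modules are good, and additivity finishes the proof.
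\end{proof}

\section{Decomposition of tensor products involving periodic objects}\label{sec:periodic}

We begin with modules over $\bigwedge W$ in super vector spaces and then pass to $\cN$. The scalars in $\mathbb T$ provide a grading, in which $\alpha$ and $\beta$ have degree $1$ and $\tau$ has degree $0$.

\begin{lemma}\label{lem:basic}
Write $K(\ell)=K_x(\ell)$. As $\mathbb T$-equivariant modules,
\begin{enumerate}
\item[(a)] $\Omega K(\ell)\cong K(\ell)\ot\alpha$;
\item[(b)] $K(t)\ot K(\ell)\cong K(\ell)\ot K(t)\simeq K(t)\ot(1\oplus\beta\tau^{\ell-1})$ for $\ell\geq t$.
\end{enumerate}
Moreover, $K_x(\ell)\ot K_y(t)$ is free if $x\neq y$.
\end{lemma}

\begin{proof}
(a) The kernel of the projective cover $\bigoplus_j(\bigwedge W)u_j\to K(\ell)$ has basis $u'_j=w_1u_j-w_2u_{j-1}$ and $v'_j=w_2w_1u_j$, where $u_{-1}=0$. These satisfy the relations of $K(\ell)$, and $u'_0$ has weight $\alpha$.

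(b) The first isomorphism is the symmetry of super vector spaces. The quotient $K(\ell)/kv_{\ell-1}$ is the indecomposable Kronecker module $\Omega^{\ell-1}k$, up to a character. The top of $\Omega^{\ell-1}k$ is $S^{\ell-1}W$, so the character is $\alpha^{1-\ell}$. We obtain an exact sequence
\[0\to\beta\tau^{\ell-1}\to K(\ell)\to\Omega^{\ell-1}k\ot\alpha^{1-\ell}\to0.\]
Tensor it with $K(t)$. By (a), the last term becomes stably isomorphic to $K(t)$. The class of the resulting sequence therefore lies in a quotient of the space of equivariant maps
\[\Hom(\Omega K(t),K(t)\ot\beta\tau^{\ell-1})=\Hom(K(t),K(t)\ot\tau^\ell).\]
As $\ell\geq t$, these two modules have no weight in common. So the sequence splits.

For the last claim, $K_x(\ell)$ is filtered by copies of $K_x(1)$, so we may take $\ell=t=1$. Let $w$ span $x$ and $w'$ span $y$. Then $ww'(u_0\ot u_0)=\pm w'u_0\ot wu_0\neq0$, so this four-dimensional module is free.
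\end{proof}

\begin{prop}\label{prop:model}
Let $x,y\in\mathbb X$, $a\in\cF_x$, $b\in\cF_y$ and $S,T\in\cF$. In $\cN$ we have
\begin{enumerate}
\item[(a)] $\Omega(K_x(\ell)*a)\cong K_x(\ell)*(\alpha a)$ and $S\ot(K_x(\ell)*a)\ot T\cong K_x(\ell)*(S_xaT_x)$;
\item[(b)] $(K_x(\ell)*a)\ot(K_y(t)*b)$ is projective if $x\neq y$;
\item[(c)] if $x=y$, $r=\min(\ell,t)$ and $s=\max(\ell,t)$, then
\[(K_x(\ell)*a)\ot(K_x(t)*b)\simeq K_x(r)*(ab)\ \oplus\ K_x(r)*(\beta\tau^{s-1}ab),\]
where the first summand lies in degrees $0,1$ and the second in degrees $1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
The first part of (a) follows from Lemma \ref{lem:basic}(a). For the second, move $\Phi(\Ind K_x(\ell))$ past $S$ using its half-braiding.

In the same way, the module in (b) and (c) is isomorphic to
\[\Phi(B)\ot_{R_x\ot R_y}(|a|\,|b|),\qquad\text{where }B=\Ind K_x(\ell)\ot\Ind K_y(t).\]
Here $B$ is a module over the functions on $\Gamma x\times\Gamma y$, with fibre $K_{x'}(\ell)\ot K_{y'}(t)$ at $(x',y')$. Write $B=B'\oplus B''$, with $B'$ supported on the diagonal and $B''$ off it. By Lemma \ref{lem:basic}, $B''$ is free over $\bigwedge W$. Its contribution is a summand of $\Phi(B'')\ot|a|\,|b|$ and so is projective.

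If $x\neq y$, the orbits are disjoint and $B'=0$. If $x=y$, then $B'=\Ind(K_x(\ell)\ot K_x(t))$, and $R_x\ot R_x$ acts on $\Phi(B')$ through the multiplication of $R_x$. Its contribution is $(K_x(\ell)\ot K_x(t))*(ab)$, and Lemma \ref{lem:basic}(b) applies.
\end{proof}

\section{Description of the Green ring of $\cC$}\label{sec:green}

Products with a projective factor depend only on the Grothendieck ring. Indeed, for simple $S$ and $T$, the multiplicity of $P(T)$ in $P(S)\ot Z$ is the Jordan--H\"older multiplicity $[T\ot Z^*:S]$, and there is a similar formula on the other side. The next theorem gives all the remaining products.

\begin{theo}\label{thm:main}
Let $\cC$ satisfy \textup{(H)}; for instance, let $\cC$ be tame, braided and stably Chevalley. Its non-projective indecomposable objects are the $\Omega^nS$ and the $M_x(a,\ell)$ of Proposition \ref{prop:list}. Let $M$ and $N$ be two of them, with tops $X,X'$ and radicals $Y,Y'$. Then
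\[M\ot N\cong\core(M\ot N)\ \oplus\ P(U)\ \oplus\ \pr\big((X\oplus Y)\ot(X'\oplus Y')\big),\]
where the core is given by Table \ref{table}, and $U\in\cF$ is as follows.
\begin{enumerate}
\item[(i)] If $M$ or $N$ is of the form $\Omega^nS$, then $U$ is the shorter of $XX'$ and $\delta^{-1}YY'$. These are isomorphic if they have equal length.
\item[(ii)] If $M=M_x(a,\ell)$ and $N=M_y(b,t)$ with $x\neq y$, then $U=XX'$.
\item[(iii)] If $M=M_x(a,\ell)$ and $N=M_x(b,t)$, then $U\oplus\bigoplus_{j=0}^{\min(\ell,t)-1}|\tau_x^jab|\cong XX'$.
\end{enumerate}
\end{theo}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|}
\hline
$M\ot N$&$N=\Omega^nT$&$N=M_y(b,t)$\\\hline\hline
$M=\Omega^mS$&$\Omega^{m+n}(ST)$&$M_y(\alpha_y^mS_yb,\,t)$\\\hline
$M=M_x(a,\ell)$&$M_x(\alpha_x^naT_x,\,\ell)$&
\begin{tabular}{ll}
$M_x(ab,r)\oplus M_x(\beta_x\tau_x^{s-1}ab,r)$&if $x=y$\\
$0$&if $x\neq y$
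\end{tabular}\\\hline
\end{tabular}
\medskip
\caption{The core of $M\ot N$. Here $x,y\in\mathbb X$, $r=\min(\ell,t)$ and $s=\max(\ell,t)$. Both $\Omega^n(-)$ and $M_x(-,\ell)$ are additive.}\label{table}
\end{table}

\begin{proof}
In any finite tensor category, $\Omega Z\ot Z'\simeq\Omega(Z\ot Z')\simeq Z\ot\Omega Z'$. The table therefore follows from Theorem \ref{thm:compare} and Proposition \ref{prop:model}.

By Theorem \ref{thm:compare}, it remains to find the projective part of the product in $\cN$ of the Kronecker modules $X\oplus Y$ and $X'\oplus Y'$. This product is graded in degrees $0,1,2$. It is thus $G\oplus\Lambda U$, with $U$ in degree $0$ and $G$ a graded module without projective summands. We have $\Theta(\Lambda U)=P(U)$ and
\[XX'\cong G_0\oplus U,\qquad YY'\cong G_2\oplus\delta U.\]
In case (i), $G$ is a graded syzygy either of a semisimple module lying in one degree or of some $K_x(\ell)*a$. By Kronecker's list and Lemma \ref{lem:basic}(a), it lies in at most two consecutive degrees. So $G_0=0$ or $G_2=0$, which gives the claim. In case (ii), $G=0$. In case (iii), $G_0$ is the top of $K_x(r)*(ab)$, by Proposition \ref{prop:model}(c).
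\end{proof}

\begin{rmk}
All the data allowed by Proposition \ref{prop:group} occur. Given a fusion category $\cF$ and a braided full embedding $\Rep(\Gamma,-1)\to\cZ(\cF)$, the category $\cN$ satisfies (H) and gives back these data. For example, take $\cF=\Rep\Gamma$ with $\Gamma$ binary icosahedral. The quiver is then the McKay quiver of type $\widetilde E_8$, and $\cF_x=\Rep\Gamma_x$ with $\Gamma_x$ cyclic of order $2$, $4$, $6$ or $10$.
\end{rmk}

\section{Application to Drinfeld doubles, endotrivial objects and algebraic objects}\label{sec:appl}

\subsection{The algebras $\dland$}\label{subsec:taft}

Let $d\geq2$. We use the notation of \cite[Section 1]{EGST2}, where the following facts from \cite{EGST1} are recalled. A non-projective simple module $L(u,i)$ has a projective cover with radical layers $L(u,i)$, then $L(u,\sigma_u(i))\oplus L(u,\sigma_u^{-1}(i))$, then $L(u,i)$. The algebra is tame, and
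\[\core(L(u,i)\ot L(v,j))=\bigoplus_{\theta\in\mathfrak I}L(u+v,i+j+\theta)\]
for an explicit interval $\mathfrak I$. So (H) holds.

The object $L=L(0,1)$ of $\cF$ is invertible of order $2n/d$, and multiplication by $L$ sends $L(u,i)$ to $L(u,\sigma_u(i))$. We have $V=L\oplus L^{-1}$ and $\delta=\one$. The half-braiding of $V$ is the braiding, so $\Gamma\subset SL_2$ is cyclic of order $2n/d$.

For the two coordinate axes $x$ we have $\cF_x=\cF$ and $\beta=\alpha^{-1}=L^{\pm1}$. Then $M_x(L(u,i),\ell)$ is the string module $M^\pm_{2\ell}(u,i)$, and $\beta\tau^{\ell-1}$ acts as $\sigma_u^{\pm(2\ell-1)}$. For the other lines, $\Gamma_x=\{\pm1\}$ and $R_x=\bigoplus_{j=0}^{n/d-1}L^{2j}$. The simple objects of $\cF_x$ are the $L(u,i)_x$ with $i$ taken modulo $d$, and they give the band modules. Table \ref{table} thus becomes \cite[Table 1]{EGST2}.

Theorem \ref{thm:main}, with the products of simple modules from \cite[Theorem 4.1]{EGST1}, adds the projective summands. For example, for $M^+_{2\ell}(u,i)\ot M^+_{2t}(v,j)$ with $\ell\geq t$, it gives
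\[P(U)=\bigoplus_{\theta\in\mathfrak I}\ \bigoplus_{p=1}^{\ell-1}\ \bigoplus_{p'=0}^{t-1}P\big(u+v,\,i+j+\theta+(p+p')d\big).\]

\begin{rmk}\label{rmk:p}
These conclusions for $\dland$ hold whenever $2n$ is invertible in $k$. Given (H), characteristic zero was used only to prove Proposition \ref{prop:group} and to invert $|\Gamma|$, and here the proposition can be checked directly. The map $c$ interchanges the summands $LL^{-1}$ and $L^{-1}L$ of $V^2$, so $1+c$ is non-zero on their sum. Its image is simple by Lemma \ref{lem:yoneda}, so $c=-1$ on the summand $L^2$. A pointed braided category is determined by its self-braidings \cite[Section 8.4]{EGNO}. Hence $L$ generates $\Rep(\Gamma,-1)$ as a full subcategory of $\cF$, and (a) and (b) follow. We do not treat characteristic two.
\end{rmk}

\subsection{Doubles of pointed Hopf algebras of rank one}

The next lemma allows us to check (H) on a Hopf subalgebra.

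\begin{lemma}\label{lem:transfer}
Let $\Psi\colon\cC'\to\cC$ be a tensor functor between finite tensor categories which preserves projectives and satisfies $\Psi(\rad Z)=\rad\Psi(Z)$. If $\cC$ satisfies \textup{(H)}, so does $\cC'$.
\end{lemma}

\begin{proof}
The functor $\Psi$ is exact and faithful, so it preserves Loewy lengths. Thus $\rad^3=0$ on $\cC'$, and the projective cover of the unit has Loewy length three. Since $\Psi(\Omega^n\one)\simeq\Omega^n\one$, the category $\cC'$ has infinite type. Let $S,T$ be simple in $\cC'$ and put $Z=\core(S\ot T)$, so that $\rad^2Z=0$. Then $\Psi Z$ is a summand of $\Psi S\ot\Psi T$ and has Loewy length at most two. The indecomposable summands of $\Psi S\ot\Psi T$ are simple or have Loewy length three. So $\Psi Z$, and hence $Z$, is semisimple.
\end{proof}

\begin{theo}
Let $H$ be a finite-dimensional pointed Hopf algebra of rank one. The modules over its Drinfeld double $D$ satisfy \textup{(H)}, so their tensor products are given by Theorem \ref{thm:main}.
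\end{theo}

\begin{proof}
By \cite{KR}, $H$ is generated by a finite group $G$ and an element $\xi$. Here $G$ acts on $\xi$ by a character $\chi$, and $\Delta\xi=\xi\ot1+g\ot\xi$ for some central $g\in G$ such that $q=\chi(g)$ has order $d\geq2$. The power $\xi^d$ is a multiple of $g^d-1$. The algebras with $\xi^d\neq0$ are cocycle deformations of those with $\xi^d=0$ \cite{Bi}, and their doubles have equivalent tensor categories of modules. So we assume that $\xi^d=0$.

Then $D$ is generated by the semisimple Hopf subalgebra $D_0=\mathcal D(kG)$, by $\xi$ and by a skew-primitive element $\eta$ coming from $H^*$. The lines $k\xi$ and $k\eta$ are dual modules for the adjoint action of $D_0$. We have $\Delta\eta=\eta\ot1+h\ot\eta$, where $h$ is $\chi^{\pm1}$ according to conventions. Both $g$ and $h$ are central in $D_0$, of orders divisible by $d$. The Hopf subalgebra $B$ generated by $g,h,\xi,\eta$ has the further relations
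\begin{gather*}
g\xi=q\xi g,\qquad h\xi=q\xi h,\qquad g\eta=q^{-1}\eta g,\qquad h\eta=q^{-1}\eta h,\\
\xi^d=\eta^d=0,\qquad\xi\eta-q^{-1}\eta\xi=1-gh.
\end{gather*}

We first check (H) for $B$. It is a product of algebras $B_{s,s'}$ of dimension $d^4$, indexed by the eigenvalues of the central elements $g^d$ and $h^d$. The factor $B_{1,1}$ is the double of a Taft algebra, which satisfies (H) by \ref{subsec:taft}.

If $ss'=1$, choose $\lambda$ with $\lambda^d=s$. There is a one-dimensional module on which $g,h$ act by $\lambda,\lambda^{-1}$. Tensoring with it on either side is an equivalence from $B_{1,1}$-modules to $B_{s,s'}$-modules.

If $ss'\neq1$, take $\lambda^d=s$ and $\lambda'^d=s'$. Consider the $d$-dimensional module induced from a vector $m$ with $\eta m=0$, $gm=\lambda m$ and $hm=\lambda'm$. For $0<j<d$,
\[\eta\xi^jm=q(1+q+\dots+q^{j-1})(q^{j-1}\lambda\lambda'-1)\,\xi^{j-1}m\neq0.\]
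This gives $d^2$ non-isomorphic simple modules of dimension $d$, so $B_{s,s'}$ is semisimple. Every non-projective simple $B$-module is therefore a simple $B_{1,1}$-module tensored, on whichever side we wish, with a one-dimensional module. Hence $B$ satisfies (H).

Grade $B$ by $\deg\xi=1$ and $\deg\eta=-1$. The adjoint action of $D_0$ on each homogeneous component is by a character. The radical of $B$ is graded, so it is $D_0$-stable, and $(\rad B)D$ is a nilpotent ideal of $D$. The quotient of $D$ by this ideal is a quotient of $(B/\rad B)\#D_0$, which is semisimple \cite[Theorem 7.4.2]{Mo}. So $\rad D=(\rad B)D$. Finally, $D$ is free over $B$ by the Nichols--Zoeller theorem, and Lemma \ref{lem:transfer} applies to restriction.
\end{proof}

\subsection{Endotrivial and algebraic objects}

An object $M$ is \emph{endotrivial} if $M\ot M^*\simeq\one$. It is \emph{algebraic} if its tensor powers involve only finitely many indecomposable objects. The following extends both classifications in \cite[Section 6]{EGST2}.

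\begin{cor}
Let $\cC$ satisfy \textup{(H)}.
\begin{enumerate}
\item[(a)] The indecomposable endotrivial objects are the $\Omega^nS$ with $S$ invertible in $\cF$. Their stable classes form the direct product of $\zz$ with the group of invertible objects of $\cF$.
\item[(b)] An indecomposable object is algebraic if and only if it is projective, simple, or of the form $M_x(a,\ell)$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) By Table \ref{table}, a product with a factor $M_x(a,\ell)$ never has $\one$ as a summand. Also $\Omega^nS\ot(\Omega^nS)^*\simeq SS^*$, which is $\one$ exactly when $S$ is invertible. The group structure follows from the table and Proposition \ref{prop:list}.

(b) There are finitely many indecomposable projective objects, so only cores matter. The cores of the powers of a simple object are semisimple. Those of $M_x(a,\ell)$ are sums of objects $M_x(b,\ell)$ with the same $x$ and $\ell$, and $\cF_x$ has finitely many simple objects. On the other hand $(\Omega^nS)^{\ot j}\simeq\Omega^{nj}(S^j)$, which for $n\neq0$ involves infinitely many indecomposable objects as $j$ varies.
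\end{proof}

\end{document}
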